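\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\r}{\mathbf{R}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\ft}{\mathbf{F}_2}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheoremstyle{main}{}{}{\itshape}{}{\sc}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{main}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\title[Milnor $K$-theory and roots of unity]{Milnor $K$-theory, the graded
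representation ring,\\ and roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic not $2$. Guillot and Min\'a\v{c}
mapped the mod $2$ Milnor $K$-theory of $F$ to the graded real
representation ring of its absolute Galois group, and onto the
decomposable part of the same ring for its $W$-group. They asked whether
these maps are isomorphisms.

We prove that the map for the $W$-group is an isomorphism whenever $2$ is
a square in $F$, and in degrees at most $3$ for every $F$. We then
construct a field for which it is not injective in degree $4$. The map
for the absolute Galois group is an isomorphism for all extensions of a
given field if and only if the $2$-adic cyclotomic character of that field
takes its values in $\{\pm 1\}$.
\end{abstract}

\maketitle

\section{Introduction}

By the two parts of the Milnor conjecture (\cite{voe}, \cite{ovv}), the
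mod $2$ Milnor $K$-theory $k_*(F)$ of a field $F$ of characteristic not
$2$ can be described as the cohomology of the absolute Galois group $G$,
or as the graded Witt ring of $F$. Guillot and Min\'a\v{c} \cite{gm}
proposed a third description. Let $R(G)$ be the ring of continuous real
representations of $G$, and let $\gr R(G)$ be the graded ring associated
to its $\gamma$-filtration. A square class defines a sign character of
$G$. By \cite[Theorem 1.3]{gm}, taking first Chern classes gives
homomorphisms of rings
\[ \zeta_G \colon k_*(F) \longrightarrow \gr R(G)\otimes\ft \, , \qquad
   \zeta_\G \colon k_*(F) \longrightarrow (\gr R(\G)\otimes\ft)_{dec} \, . \]
Here $\G$ is the $W$-group of $F$ \cite{minacspira}, the largest quotient
of $G$ of exponent dividing $4$ in which squares are central. The
subscript $dec$ denotes the subalgebra generated in degree $1$.

The map $\zeta_\G$ is surjective. It is shown in \cite{gm} to be
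injective in degrees at most $2$, and in all degrees for certain fields,
including finite, local and global fields and those for which $\ell(-1)$
is not a zero divisor. Whether $\zeta_\G$ and $\zeta_G$ are isomorphisms
in general is left open there. Chetard \cite{chetard} has since computed
the graded representation rings of further finite groups, but we know of
no later progress on these two questions. Our first theorem answers the
question about $\zeta_\G$.

\begin{thm}\label{thm-W}
Let $F$ and $k$ be fields of characteristic not $2$.
\begin{enumerate}
\item The kernel of $\zeta_\G$ is contained in $\ell(2)\,k_*(F)$. In
particular $\zeta_\G$ is an isomorphism if $2$ is a square in $F$.
\item The map $\zeta_\G$ is an isomorphism in degrees $\le 3$, for every $F$.
\item If neither $2$ nor $-2$ is a square in $k$, there is a finitely
generated extension $F$ of $k$ such that $\zeta_\G$ kills a non-zero
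symbol in $k_4(F)$.
\end{enumerate}
\end{thm}

Thus the bound in (2) is optimal. Moreover, if $k$ contains $\sqrt{-1}$,
then $\zeta_\G$ is an isomorphism for all extensions of $k$ exactly when
$k$ contains $\sqrt 2$. Part (1) covers all extensions of $\C$ or $\r$.
For instance it applies to $\C(\!(t_1)\!)\cdots(\!(t_n)\!)$, whose
$W$-group is $(\z/4)^n$; this case is treated in \cite{gm} for $n\le 3$,
with a computer for $n=3$.

For the absolute Galois group there is no need to pass to the
decomposable part. We write $GW(F)$ for the Grothendieck--Witt ring and
$I$ for the augmentation ideal of $R(G)$.

\begin{thm}\label{thm-abs}
For a field $k$ of characteristic not $2$, the following are equivalent.
\begin{enumerate}
\item The $2$-adic cyclotomic character of $k$ takes its values in $\{\pm1\}$.
\item For every extension $F$ of $k$, the map
$\zeta_G\colon k_*(F)\to\gr R(G)\otimes\ft$ is an isomorphism.
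\end{enumerate}
When they hold, we also have $GW(F)\cong R(G)/\bigcap_N (2,I)^N$ for
every extension $F$ of $k$.
\end{thm}

\begin{rmk}
Two matters are not settled here. We do not know whether
Theorem~\ref{thm-W}(3) holds when $-2$ is a square in $k$ and $2$ is not.
Nor do we determine the kernel and cokernel of $\zeta_G$ for an
individual field which fails condition (1) of Theorem~\ref{thm-abs}.
\end{rmk}

Injectivity is proved by twisting an orthogonal representation into a
quadratic form over $F$. This construction is Fr\"ohlich's
\cite{frohlich}, and the class $\ell(2)$ is familiar from Serre's formula
for trace forms \cite{serretrace}. The point to be proved is that, with a
suitable choice of invariant forms, the twist depends only on the real
character. The $\gamma$-filtration on Grothendieck--Witt rings was
studied by Zibrowius \cite{zib}. The idea that a completed representation
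ring of $G$ should recover the $K$-theory of $F$ is due to Carlsson
\cite{carlsson}, who considers complex representations and fields
containing an algebraically closed subfield.

The counterexample rests on a configuration of quaternion algebras
indexed by the Fano plane. To show that the resulting symbol is not zero
we use Peyre's theorem on products of Severi--Brauer varieties
\cite{peyre}, and Karpenko's method for bounding torsion in $\CH^2$ by
$K$-theory \cite{karpenko}. Products of a few conics were studied in this
way by Peyre and by Baek \cite{baek}.

In Section~\ref{sec-twist} we construct the twisting map and prove the
first two parts of Theorem~\ref{thm-W}. Section~\ref{sec-abs} contains
the positive part of Theorem~\ref{thm-abs}. In Section~\ref{sec-rel} we
find relations in degree $4$, one of which gives the converse. The
counterexample is built in Section~\ref{sec-counter}.

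\section{Twisting real representations}\label{sec-twist}

This section contains the results on injectivity. We begin with the
notation used throughout.

\subsection{Conventions}\label{subsec-conv}

We identify $k_*(F)$ with $H^*(G,\ft)$. An element $a\in k_1(F)$ is
written additively. It is viewed as a square class or as a homomorphism
$G\to\ft$, and we put $\chi_a=(-1)^a$ and $[a]=1-\chi_a$. The
$\gamma$-filtration is written $\Gamma^n$. Both maps $\zeta$ send
$a_1\cdots a_n$ to the class of $[a_1]\cdots[a_n]$.

We use the standard theory of quadratic forms \cite{lam}. In particular,
$GW(F)$ is the quotient of the group ring of $k_1(F)$ by the ideal
generated by the $(1-\la a\ra)(1-\la b\ra)$ with $ab=0$ in $k_2(F)$. If
$\hat I$ is the kernel of the rank, then
$\hat I^n/\hat I^{n+1}\cong k_n(F)$ for $n\ge1$, by \cite{ovv}.

Suppose that $ab=0$. A continuous cochain $z\colon G\to\ft$ with
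$dz=a\cup b$ defines a homomorphism to the dihedral group $D_4$ of order
$8$, which factors through $\G$. Let $\Delta$ be the pull-back of the
standard $2$-dimensional representation of $D_4$. We call it
\emph{dihedral of type $(a,b)$}. Its character is $2(-1)^z$ on
$\ker a\cap\ker b$, and $0$ elsewhere. It is also of type $(b,a)$, and
the other representations of this type are the $\chi_u\Delta$. We have
$\det\Delta=\chi_{a+b}$, $\chi_a\Delta=\chi_b\Delta=\Delta$ and
$\Delta^2=(1+\chi_a)(1+\chi_b)$. Therefore the element
\[ \gamma_\Delta=\gamma^2(\Delta-2)=1+\det\Delta-\Delta\in\Gamma^2 \]
satisfies
\begin{equation}\label{eq-steinberg}
[a][b]=[a]\gamma_\Delta=4\gamma_\Delta-\gamma_\Delta^2 \, .
\end{equation}
The first equality is from \cite[Proposition 3.12]{gm}.

The positive statements of our theorems depend only on $G$ and its
$2$-adic cyclotomic character. A field of odd characteristic is the
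residue field of a complete discretely valued field of characteristic
$0$, and the resulting surjection of absolute Galois groups splits
\cite[II, \S4.3]{serregal}. The fixed field of a section has the same
group and character as $F$. So in Sections~\ref{sec-twist}
and~\ref{sec-abs} we may assume that $F$ has characteristic $0$.

\subsection{The twisting map}

For $m\ge2$, let $\Lambda_m=\q(\cos 2\pi/2^m)$, and let $\OO_m$ be its
ring of integers with $2$ inverted. Thus $\Lambda_2=\q$ and
$\Lambda_3=\q(\sqrt2)$.

\begin{lem}\label{lem-squares}
A totally positive unimodular quadratic form over $\OO_m$ becomes a sum
of squares over $\Lambda_{m+1}$.
\end{lem}

\begin{proof}
Let $\delta$ be the determinant. The Galois closure of
$\Lambda_{m+1}(\sqrt\delta)$ over $\q$ is a totally real $2$-extension,
unramified at the odd primes. Its only quadratic subfield is
$\q(\sqrt2)$, so it is cyclic. Hence
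$\Lambda_m(\sqrt\delta)\subset\Lambda_{m+1}$. Over $\Lambda_{m+1}$, the
Hasse invariant is trivial at the real places and at the odd places.
There is a single place above $2$, so it is trivial there by reciprocity.
The Hasse--Minkowski theorem gives the result.
\end{proof}

We need the following fact, a consequence of the Borel--Serre theorem
(see \cite{serrereal}): every irreducible real representation of a finite
$2$-group is induced from a real representation of dimension at most $2$.

\begin{prop}\label{prop-twist}
Let $P$ be a finite group of exponent dividing $2^m$, let $F$ contain
$\Lambda_{m+1}$, and let $G\to P$ be a continuous homomorphism. Then
there is a ring homomorphism
\[ T\colon R(P)\longrightarrow GW(F) \]
with $T(\Gamma^n)\subset\hat I^n$, which sends a sign character restricting
to $\chi_a$ to $\la a\ra$. It is compatible with inflation and with
increasing $m$.
\end{prop}

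\begin{proof}
Consider the $\OO_m$-lattices with an action of $P$ and an invariant,
unimodular, totally positive form. Call them admissible. They are closed
under sums, tensor products and exterior powers. A subgroup of $O(2)$ of
exponent dividing $2^m$ is conjugate to a group of matrices over $\OO_m$.
By the fact just recalled, every real representation of $P$ comes from an
admissible lattice.

We claim that the isometry class of an admissible $M$ over
$\Lambda_{m+1}$, with its action, depends only on its character. Fix an
admissible lattice $S$ for each irreducible real representation, and let
$D$ be the algebra of $P$-endomorphisms of $S$ over $\Lambda_{m+1}$. It
is $\Lambda_{m+1}$, a quadratic extension, or a quaternion division
algebra, and adjunction is its standard involution. Over $\Lambda_{m+1}$,
the isometry class of $M$ is determined by the $D$-valued hermitian forms
$f^*g$ on the spaces $\Hom_P(S,M)$. By Jacobson's theorem
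\cite[Ch.~10, \S1]{scharlau}, these are determined by the quadratic forms
\[ f\longmapsto f^*f=\operatorname{tr}(f^*f)/\dim S \, . \]
Both $\dim S$ and $|P|$ are powers of $2$, and averaging over $P$ makes
$\Hom_P(S,M)$ an orthogonal summand of the unimodular lattice
$\Hom(S,M)$. So Lemma~\ref{lem-squares} applies to these quadratic forms,
and the claim follows.

Define $T(M)$ to be the quadratic space $(M\otimes\bar F)^G$ over $F$,
with $G$ acting on both factors. By Galois descent this commutes with
sums, tensor products and exterior powers. By the claim it defines a ring
homomorphism on $R(P)$, which commutes with the $\gamma$-operations and
has the stated compatibilities. Finally, $\hat I$ is spanned by the
elements $\la a\ra-1$, and $\gamma_t(\la a\ra-1)=1+t(\la a\ra-1)$. Hence
$\gamma^n(\hat I)\subset\hat I^n$, and $T(\Gamma^n)\subset\hat I^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-W}(1)]
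Apply the Proposition with $m=2$ to the finite quotients of $\G$. We
obtain $T\colon R(\G)\to GW(F(\sqrt2))$. The composite of $\zeta_\G$ and
$\gr T$ is the restriction $k_*(F)\to k_*(F(\sqrt2))$. The kernel of this
restriction is $\ell(2)k_*(F)$, by the exact cohomology sequence of a
quadratic extension.
\end{proof}

\subsection{Degree three}

Here we replace the class $w_4$ used in \cite{gm} by an integral class.
A virtual real bundle with $w_1=w_2=0$ has a natural, additive
characteristic class $q\in H^4(-,\z)$, with $2q=p_1$ and $q\equiv w_4$
mod $2$ (see \cite{thomas}).

\begin{proof}[Proof of Theorem~\ref{thm-W}(2)]
Degrees at most $2$ are covered by \cite[Lemma 4.4]{gm}. By
\cite[Lemma 3.7 and Example 2.2]{gm}, the classes $w_1,w_2$ vanish on
$\Gamma^3$, the class $w_4$ vanishes on $\Gamma^4$, and
$w_4([a][b][c])=Sq^1(abc)$. Also $p_1$ vanishes on $\Gamma^3$, as $c_2$
vanishes on the third term of the complex $\gamma$-filtration. So $q$ is
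defined on $\Gamma^3$, and $2q=0$ there.

The monomials which generate $\Gamma^n$ are pulled back from products of
orthogonal groups. For these groups, a torsion class in integral
cohomology is determined by its reduction mod $2$. It follows that
$q(\Gamma^4)=0$, and that $q([a][b][c])$ is the integral Bockstein of
$abc$.

Now let $x=\sum a_jb_jc_j$ be in the kernel of $\zeta_\G$. Then
$\sum[a_j][b_j][c_j]$ lies in $\Gamma^4+2\Gamma^3$ in $R(P)$, for some
finite quotient $P$ of $\G$. Thus the class
$\sum a_jb_jc_j\in H^3(P,\z/2)$ has zero integral Bockstein. So it is the
image of some $y\in H^2(P,\q/\z)$ under the boundary map of
$0\to\z/2\to\q/\z\to\q/\z\to0$.

The Frattini subgroup $Z$ of $P$ is central and elementary abelian. In
Ganea's exact sequence
\[ P^{ab}\otimes Z\longrightarrow H_2(P,\z)\longrightarrow H_2(P/Z,\z) \]
both ends are killed by $2$, so $4y=0$. The image of $x$ in $H^3(F,\z/8)$
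is a boundary of $4y$, hence is zero. But $\z/8=\mu_8^{\otimes2}$ as a
Galois module, and $H^2(F,\mu_8^{\otimes2})\to H^2(F,\mu_4^{\otimes2})$
is onto by the Merkurjev--Suslin theorem \cite{ms}. So
$H^3(F,\z/2)\to H^3(F,\z/8)$ is injective, and $x=0$.
\end{proof}

\section{The absolute Galois group}\label{sec-abs}

In this section the $2$-adic cyclotomic character of $F$ has values
$\pm1$, so that $F$ contains every $\Lambda_m$. We prove that $\zeta_G$
is an isomorphism. Surjectivity comes from the divisibility of certain
cohomology groups.

\subsection{Representations of dimension two}

Let $\mathfrak a$ be the ideal $(2,I)$ of $R(G)$. For an open subgroup
$H$ with fixed field $F_H$, put
\[ Z(H)=\bigcap_N\mathfrak a^NR(H) \, . \]
These ideals are preserved by restriction, conjugation and induction.

For $d\colon H\to\z/2$, let $\mu(d)$ be the $2$-primary torsion of $S^1$,
on which $H$ acts by inversion through $d$. A class
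$\psi\in H^1(H,\mu(d))$ defines a representation
$\rho_\psi\colon H\to S^1\rtimes\z/2=O(2)$. Every $2$-dimensional
representation whose image is a $2$-group arises in this way. We have
$\rho_0=1+\chi_d$, and $\rho_{\psi+u}=\chi_u\rho_\psi$ for
$u\in H^1(H,\pm1)$. Put $y_\psi=\rho_\psi-\rho_0$. From
$\rho_\psi^2=\rho_{2\psi}+\rho_0$ we get
\begin{equation}\label{eq-double}
y_{2\psi}=y_\psi^2+4y_\psi \, .
\end{equation}

\begin{lem}\label{lem-divisible}
\begin{enumerate}
\item Every $\psi$ is the sum of a class coming from $H^1(H,\pm1)$ and a
class divisible by all powers of $2$.
\item If $\psi$ is divisible by all powers of $2$, then $y_\psi\in Z(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By the hypothesis on $F$, the module $\mu(d)$ is the $2$-primary
torsion of a $1$-dimensional torus $\mathbf T$ over $F_H$. Kummer theory
gives an exact sequence
\[ 0\to\mathbf T(F_H)\otimes\q_2/\z_2\to H^1(H,\mu(d))\to H^1(H,\mathbf T) \, . \]
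The last group is killed by $2$, so $H^1(H,\pm1)$ maps onto it.

(2) We show first that there is an $M$, depending only on $e=[G:H]$, such
that $y_\varphi^M\in I\cdot R(H)$ for all $\varphi$. The representation
$\rho_\varphi$ defines a homomorphism $G\to U=O(2)\wr S_e$, which maps
$H$ to the stabilizer $U_1$ of the first factor. Under it, $y_\varphi$ is
the pull-back of a fixed element $y$ of the augmentation ideal of
$R(U_1)$. By \cite[Corollary 3.9]{segal}, $y$ is nilpotent in the complex
representation ring of $U_1$ modulo the complex augmentation ideal of
$U$. Every complex virtual representation $x$ satisfies
$x^2-(x+\bar x)x+x\bar x=0$, an equation whose coefficients are real
representations. So $y$ is also nilpotent there modulo the real
augmentation ideal of $U$. By the same equation the complex ring of $U_1$
is integral over $R(U_1)$, so this nilpotence holds in $R(U_1)$. This
provides $M$.

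If $\psi=2^j\varphi$, then $y_\psi\in(2,y_\varphi)^{j+1}$ by
\eqref{eq-double}. For $j\ge MN$ this ideal is contained in
$\mathfrak a^NR(H)$.
\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem~\ref{thm-abs}, assuming condition (1)]
Let $S$ be a Sylow pro-$2$ subgroup of $G$, with fixed field $F_S$.
Proposition~\ref{prop-twist} gives $T\colon R(S)\to GW(F_S)$. The
restriction $k_*(F)\to k_*(F_S)$ is injective and factors through
$\zeta_G$. So $\zeta_G$ is injective.

If $\rho_\psi$ is dihedral of type $(a,b)$, then $[a][b]=-y_{2\psi}$ by
\eqref{eq-steinberg} and \eqref{eq-double}. By Lemma~\ref{lem-divisible}
this lies in $Z(H)$. Hence $\la a\ra\mapsto\chi_a$ defines ring
homomorphisms
\[ j_H\colon GW(F_H)\longrightarrow R(H)/Z(H) \, . \]
They are injective. Indeed, the twisting map of a Sylow subgroup of $H$
kills $Z(H)$, since $\bigcap_N(2,\hat I)^N=0$ by the Arason--Pfister
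theorem. Its composite with $j_H$ is a restriction of odd degree, which
is injective by Springer's theorem.

We show that $j_G$ is onto. By Lemma~\ref{lem-divisible}, a
$2$-dimensional representation whose image is a $2$-group is congruent to
some $\chi_u(1+\chi_d)$. This applies to the representation induced by a
sign character of a subgroup $H'$ of index $2$ in $H$. So induction maps
the image of $j_{H'}$ into that of $j_H$. Inducing in stages, we see that
the image of $j_H$ contains every representation whose image is a
$2$-group.

Given $\xi\in R(G)$, we can therefore find $H$ of odd index and
$\theta\in GW(L)$, where $L=F_H$, such that $\xi|_H=j_H(\theta)$. Since
the maps $j$ are injective, the two pull-backs of $\theta$ to each factor
of $L\otimes_FL$ agree. As $[L:F]$ is odd, there is a Scharlau transfer
$s_*\colon W(L)\to W(F)$ with $s_*(1)=1$. Base change and the projection
formula give $(s_*\theta)_L=\theta$ in $W(L)$. Adding hyperbolic planes,
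we find $\theta_0\in GW(F)$ which restricts to $\theta$. Then
$\eta=\xi-j_G(\theta_0)$ restricts to $0$ modulo $Z(H)$, so
$\eta\cdot\Ind_H^G1=0$ modulo $Z(G)$. As $\Ind_H^G1\in1+\mathfrak a$, it
follows that $\eta=0$ modulo $Z(G)$. Thus $j_G$ is an isomorphism.

The ring $\gr R(G)\otimes\ft$ is generated by Chern classes. The total
Chern class in this ring, truncated above degree $n$, is a homomorphism
from $R(G)$ to a multiplicative group. It kills $2^mR(G)$ when $2^m>n$,
and it kills the $\lambda$-ideal $I^{n+1}$. So it kills $Z(G)$. Modulo
$Z(G)$, every element is a combination of sign characters. Hence every
Chern class is a polynomial in the $c_1(\chi_a)$, and $\zeta_G$ is onto.
\end{proof}

\section{Relations in degree four}\label{sec-rel}

From now on $F$ contains $i=\sqrt{-1}$. Thus $a^2=0$ for all
$a\in k_1(F)$, and $\chi_a$ is the square of a complex character
$\tilde a$, which we call a lift of $a$. We write $R$ for either $R(G)$
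or $R(\G)$. The relations that we seek become simple after multiplication
by one more class of degree $1$.

\subsection{Dihedral representations}

Fix $t\in k_1(F)$, and let $\bar R$ be the quotient of $R$ by the ideal
of those $\xi$ such that $[t]\xi\in\Gamma^5$. If $[a][b][c]=0$ in
$\bar R$, then $\zeta(abct)=0$.

\begin{lem}\label{lem-Rbar}
In $\bar R$ we have $\Gamma^4=0$ and $2I=0$. Also $[a][b]=0$ whenever
$ab=0$, so that $GW(F)$ maps to $\bar R$.
\end{lem}

\begin{proof}
The first statement is clear. By \eqref{eq-steinberg} we have
$2[t]=[t]^2\in\Gamma^3$, so $2\Gamma^2=0$ in $\bar R$. Then
$[a][b]=4\gamma_\Delta-\gamma_\Delta^2=0$. In particular $2[a]=[a]^2=0$,
and $I$ is spanned by $\Gamma^2$ and the elements $[a]$.
\end{proof}

For $\Delta$ dihedral and $v\in k_1(F)$, put
$\la v,\Delta\ra=[v]\gamma_\Delta\in\bar R$. This is additive in $v$. We
regard determinants as elements of $k_1(F)$.

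\begin{lem}\label{lem-rules}
Let $\Delta$, $\Delta_j$ be dihedral, with determinants $d$, $d_j$.
\begin{enumerate}
\item $\la v,\chi_u\Delta\ra=\la v,\Delta\ra+[v][u][d]$.
\item If $\Delta_1\Delta_2=\Delta_3\Delta_4$, then
$\la d_1,\Delta_2\ra+\la d_2,\Delta_1\ra=\la d_3,\Delta_4\ra+\la d_4,\Delta_3\ra$.
\item If $vd=0$, then $\la v,\Delta\ra=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from $\gamma_{\chi_u\Delta}=[u](2-[d])+\chi_u\gamma_\Delta$.

(2) Since $\Delta_j=2-[d_j]-\gamma_{\Delta_j}$, in $\bar R$ we have
\[ \Delta_1\Delta_2=4+[d_1][d_2]+\la d_1,\Delta_2\ra+\la d_2,\Delta_1\ra \, . \]
Now $w_2(\Delta_1\Delta_2)=d_1^2+d_1d_2+d_2^2=d_1d_2$ in $k_2(F)$. So
$d_1d_2=d_3d_4$, the corresponding Pfister forms are isometric, and
$[d_1][d_2]=[d_3][d_4]$ in $\bar R$.

(3) For $v=d$ this holds because $\chi_d\gamma_\Delta=\gamma_\Delta$. In
general, let $\Delta$ have type $(p,p+d)$ and cochain $z$. Choose
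$\Delta'$ of type $(v,v+d)$, with cochain $z'$. The cochain
$g\mapsto z(g)+z'(g)+p(g)v(g)$ defines $\Delta''$ of type $(p+v,p+v+d)$.
Comparing characters gives $\Delta'\Delta''=(1+\chi_v)\Delta$. Here
$1+\chi_v$ is dihedral of type $(0,v)$, and $\gamma_{1+\chi_v}=0$. By (2),
$\la v,\Delta\ra=\la d,\Delta'\ra+\la d,\Delta''\ra=0$.
\end{proof}

Let $\Delta$ have type $(a,b)$ and cochain $z$. Write
$\tilde a=i^a(-1)^\nu$, with $a$ taking the values $0,1$. Then
$d\nu=a\cup a$, and $\tilde a\Delta$ is the dihedral character of type
$(a,a+b)$ with cochain $z+\nu$. Its determinant is $b$. When $ab=ac=0$ we
may thus define
\[ H(\tilde a;b,c)=\la c,\Delta\ra+\la c,\tilde a\Delta\ra\in\bar R \, . \]
By Lemma~\ref{lem-rules}(1), changing $\Delta$ adds a multiple of
$[c][a]=0$. So $H$ does not depend on $\Delta$.

\begin{lem}\label{lem-H}
\begin{enumerate}
\item $H(\tilde a;b,c)$ is symmetric and biadditive in $(b,c)$, and
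vanishes if $bc=0$. Moreover
$H(\chi_u\tilde a;b,c)=H(\tilde a;b,c)+[u][b][c]$.
\item If $a_1$ and $a_2$ both annihilate $b$ and $c$, then
\[ H(\tilde a_1;b,c)+H(\tilde a_2;b,c)+H(\tilde a_1\tilde a_2;b,c)=0 \, . \]
\item If $a_1a_2=a_1g_1=a_2g_2=(a_1+a_2)(g_1+g_2)=0$, then
\[ H(\tilde a_1;a_2,g_1)+H(\tilde a_2;a_1,g_2)+H(\tilde a_1\tilde a_2;a_1,g_1+g_2)=0 \, . \]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\Delta'$ have type $(a,c)$, and apply Lemma~\ref{lem-rules}(2)
to $(\tilde a\Delta)\Delta'=\Delta(\tilde a\Delta')$. Since $\la a,-\ra$
vanishes on all four factors by Lemma~\ref{lem-rules}(3), we obtain the
symmetry. Additivity in $c$ is clear. The other two statements follow
from parts (3) and (1) of Lemma~\ref{lem-rules}.

(2) Put $a_3=a_1+a_2$, $\tilde a_3=\tilde a_1\tilde a_2$ and
$(y_1,y_2,y_3)=(b,c,b+c)$. Choose $D_{jk}$ of type $(a_j,y_k)$, with
cochains depending biadditively on $(a_j,y_k)$. Put
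$D'_{jk}=\tilde a_jD_{jk}$, and
\[ u_{jk}=\la y_l,D_{jk}\ra \, , \qquad u'_{jk}=\la y_l,D'_{jk}\ra \qquad (l\ne k) \, . \]
These do not depend on $l$. By (1), the element $H_j=H(\tilde a_j;b,c)$
equals $u_{jk}+u'_{jk}$ for each $k$. Characters show that
\[ D_{j1}D_{j2}=(1+\chi_{y_1})D_{j3} \, , \qquad D'_{11}D'_{22}=D'_{31}D_{23} \, . \]
By parts (2) and (3) of Lemma~\ref{lem-rules}, these identities give
\[ u_{j1}+u_{j2}+u_{j3}=0 \, , \qquad u'_{11}+u'_{22}=u'_{31}+u_{23} \, . \]
Hence $H_1+H_2+H_3=u_{11}+u_{22}+u_{31}+u_{23}=u_{11}+u_{21}+u_{31}$.
Permuting the $y_k$, we find $\sum_jH_j=\sum_ju_{jk}$ for each $k$. Adding
these three equations gives $\sum_jH_j=0$.

(3) Let $\Delta$ have type $(a_1,a_2)$. We compute the first two terms
with $\Delta$. We compute the third with $\tilde a_1\Delta$, noting that
$\tilde a_1\tilde a_2\cdot\tilde a_1\Delta=\tilde a_2\Delta$. The sum is
\[ \la g_1+g_2,\Delta\ra+\la g_2,\tilde a_1\Delta\ra+\la g_1,\tilde a_2\Delta\ra \, . \]
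The three determinants are $a_1+a_2$, $a_2$ and $a_1$. So each term
vanishes by Lemma~\ref{lem-rules}(3).
\end{proof}

\subsection{Fields with finitely many $2$-primary roots of unity}

The next relation uses representations which do not factor through $\G$.

\begin{prop}\label{prop-roots}
Suppose that the roots of unity of $2$-power order in $F$ form a finite
group of order $2^m\ge4$, generated by $\omega$. Then
$\zeta_G(\ell(\omega)uvt)=0$ for all $u,v,t\in k_1(F)$.
\end{prop}

\begin{proof}
Put $o=\ell(\omega)$. Let $\psi$ be the complex character of the absolute
Galois group of $F(\sqrt\omega)$ defined by a $2^{m+1}$-th root of a
representative of $u$. Its conjugate is $\psi^{1+2^m}=\psi\chi_u$. So the
induced representation $V$ of $G$ satisfies
$V\bar V=(1+\chi_o)(1+\chi_u)$. Write $r$ for realification, and put
$\varphi=\det V$. Then
\[ \gamma^4(rV-4)=2-2\,rV+\lambda^2(rV)=2-2\,rV+r\varphi+V\bar V \, . \]
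In $\bar R$ this reads $r\varphi-2=[o][u]$.

Next, $r(\varphi\tilde v)\,r(\tilde v)=(1+\chi_v)\,r\varphi$. In $\bar R$
the left side equals $4$, since each factor lies in $2+\Gamma^2$. The
right side equals $4+[v](r\varphi-2)$. Thus $[v][o][u]=0$.
\end{proof}

If condition (1) of Theorem~\ref{thm-abs} fails for $k$, then $k(i)$ has
only finitely many roots of unity of $2$-power order. For
$F=k(i)(u,v,t)$, with $u,v,t$ indeterminates, the symbol in the
Proposition is not zero, as one sees by taking residues. This completes
the proof of Theorem~\ref{thm-abs}.

\section{A counterexample}\label{sec-counter}

It remains to prove Theorem~\ref{thm-W}(3). We shall split finitely many
quaternion algebras generically, in such a way that Lemma~\ref{lem-H}
forces a symbol into the kernel of $\zeta_\G$. Most of the work consists
in proving that this symbol survives.

By hypothesis $2$ is not a square in $k(i)$. Choose an element of the
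absolute Galois group of $k(i)$ which moves $\sqrt2$. It acts on the
$2$-primary roots of unity by a unit congruent to $5$ mod $8$. So the
Sylow $2$-subgroup of the procyclic group that it generates is $\z_2$.
Replacing $k$ by the fixed field of this subgroup, we assume for the time
being that \emph{$k$ contains $i$, has absolute Galois group $\z_2$, and
$k_1(k)$ is generated by $\epsilon=\ell(2)=\ell(i)$}.

\subsection{Products of Severi--Brauer varieties}

Let $K=k(\!(v_1)\!)\cdots(\!(v_N)\!)$, and let $V\subset k_1(K)$ be the
span of the variables. For $v\in V$, let $\dot v\in K^\times$ be the
monomial with exponents $0$ or $1$ which represents it. We have
$k_*(K)=\Lambda^*(V\oplus\la\epsilon\ra)$, so $\Lambda^2V$ is a subgroup
of the Brauer group. An element $\beta\in\Lambda^2V$ of rank $2r$ is the
class of a division algebra which is a product of $r$ quaternion
algebras. Its index is $\iota(\beta)=2^r$. The \emph{support} of $\beta$
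is the smallest subspace $S$ with $\beta\in\Lambda^2S$. We call an
element of rank $2$ a \emph{plane}.

For a field $L\supset k$, put $\HH(L)=H^3(L,\q_2/\z_2(2))$. Using $i$ to
trivialize $\mu_4$, we have symbols $\{u,v,w\}\in\HH(L)$, killed by $4$.
The image in $\HH(L)$ of $\ell(u)\ell(v)\ell(w)\in k_3(L)$ is
$2\{u,v,w\}$. Taking residues gives $\HH(K)=\bigoplus_J\HH_J$, where $J$
runs over the sets of two or three variables. If $|J|=3$, then $\HH_J$ is
cyclic of order $4$, generated by the symbol of $J$. If $|J|=2$, it is
the cup product of $H^1(k,\q_2/\z_2)$ with the two variables. In
particular $k_3(K)$ is the $2$-torsion of $\HH(K)$.

Any elements $u_1,\dots,u_N\in L^\times$ define a \emph{substitution}
$\HH(K)\to\HH(L)$, and likewise on $k_*$, which replaces $v_j$ by $u_j$
in symbols. It is obtained by embedding $K$ in
$L(\!(t_1)\!)\cdots(\!(t_N)\!)$ through $v_j\mapsto u_jt_j^2$, and then
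discarding the terms which involve the $t_j$.

For a subspace $Q\subset\Lambda^2V$, let $X=X_Q$ be the product of the
Severi--Brauer varieties of algebras of degree at least $4$, one for each
non-zero class in $Q$. Put
\[ N(Q)=\ker\big(\HH(K)\to\HH(K(X))\big) \, , \qquad T(Q)=\CH^2(X)_{tors} \, . \]
A substitution which kills $Q$ also kills $N(Q)$, because $X$ becomes
rational over the Laurent series field above. We rely on two theorems.
\begin{itemize}
\item (Peyre \cite[Theorem 4.1]{peyre}.) There is an isomorphism
$N(Q)/Q\,k_1(K)\cong T(Q)$, natural with respect to inclusions
$Q'\subset Q$.
\item (Karpenko \cite[Proposition 5.3]{karpenko}.) If a division algebra
of exponent $2$ is a non-trivial tensor product, then $\CH^2$ is
torsion-free for the Severi--Brauer variety of any algebra in its class.
\end{itemize}

We describe $T(Q)$ by Chern classes. Let $\bar X$ be $X$ over a splitting
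field, let $M=\operatorname{Pic}(\bar X)$, and write $\xi^l$ for the line
bundle of class $l$. There is a surjection $M\to Q$ whose kernel $M_0$ is
$\operatorname{Pic}(X)$. By Quillen's computation (see
\cite[\S3]{peyre}), $K_0(X)$ is the subring of $K_0(\bar X)$ spanned by
the classes $\iota(\beta)\xi^l$, where $\beta$ is the image of $l$. Each
of these is the class of a vector bundle.

Since $\CH^2(\bar X)=S^2M$, the group $S^2M_0$ embeds in $\CH^2(X)$. Let
$\mathcal C$ be the quotient. Then $T(Q)$ is the kernel of
$\mathcal C\to S^2M/S^2M_0$. The second Chern class gives a homomorphism
$c\colon K_0(X)\to\mathcal C$, which is onto by the Riemann--Roch theorem
without denominators. The element $c_\beta=c(\iota(\beta)\xi^l)$ depends
only on $\beta$, and maps to $\binom{\iota(\beta)}2l^2$.

Choose a basis of $Q$ and lift it to $M$. This gives a summand
$\z^n\subset M$ meeting $M_0$ in $2\z^n$, with a complement in $M_0$.
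Lift each $\beta$ to some $l_\beta\in\z^n$. Then
\begin{equation}\label{eq-criterion}
\sum n_\beta c_\beta\in T(Q)\iff
\sum n_\beta\binom{\iota(\beta)}2l_\beta^2\in4\,S^2\z^n \, .
\end{equation}
For $\beta$ of rank at most $4$, put $d_\beta=c(4\xi^l)$. This is
$c_\beta$ in rank $4$, it is $2c_\beta$ for a plane, and $d_0=0$.

\begin{lem}\label{lem-chern}
Let $Q'\subset Q$, and let $\mathcal C'$ be the span of the $c_\beta$
with $\beta\in Q'$.
\begin{enumerate}
\item $T(Q)\cap\mathcal C'$ is the image of $T(Q')$. If $\beta$ has rank
at least $6$, then $c_\beta=0$.
\item If $\sum n_\beta c_\beta\in T(Q)$, then
$\sum n_\Pi\,\Pi\otimes\Pi=0$ in $Q\otimes Q$, the sum being over the planes.
\item If $\sum\beta_j=0$, then $\sum d_{\beta_j}\in T(Q)$. If
$\sum d_{\beta_j}\in T(Q)+\mathcal C'$, then $\sum\beta_j\in Q'$.
\item If $\beta$ has rank at most $4$, and $\Pi$ is a plane whose support
meets that of $\beta$ non-trivially, then $\beta+\Pi$ has rank at most
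$4$ and $d_{\beta+\Pi}=d_\beta+d_\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Use a basis of $Q$ which extends one of $Q'$. The first statement follows
from \eqref{eq-criterion}. In rank at least $6$ the binomial coefficient
is divisible by $4$, so $c_\beta$ comes from $T(\la\beta\ra)$, which is
zero by Karpenko's theorem. An element of rank $4$ contributes $6l_\beta^2$
to \eqref{eq-criterion}. So we get (2) by reading the coefficients of the
squares mod $2$, and those of the mixed terms mod $4$. Part (3) holds
because $d_\beta$ contributes $2l_\beta^2$, which is additive in $\beta$
mod $4$.

For (4), let $u\ne0$ lie in both supports. We can write
$\beta=u\wedge v+\beta'$ with $\beta'$ of rank at most $2$, whence the
statement on the rank. Over $K(\sqrt{\dot u})$ the class $\Pi$ splits,
and $\beta$ has index at most $2$. Let $l,l'$ lift $\beta,\Pi$. Over this
field $\xi^{l'}$ is a line bundle, and $(1-\xi^l)^2=\gamma^2(E-2)$ for a
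bundle $E$ of rank $2$. So $(1-\xi^l)^2(1-\xi^{l'})$ is supported in
codimension $3$. The same holds for its push-forward to $X$, which is
twice this class. Hence
\[ 0=c\big(2(1-\xi^l)^2(1-\xi^{l'})\big)=-d_\beta-2c_\Pi+d_{\beta+\Pi} \, . \qedhere \]
\end{proof}

We treat two small cases.

\begin{lem}\label{lem-small}
\begin{enumerate}
\item Let $u,v,w\in V$ be independent, and $Q=\Lambda^2\la u,v,w\ra$. Then
$N(Q)$ is generated by $Q\,k_1(K)$ and $\{\dot u,\dot v,\dot w\}$. The
group $T(Q)$ contains a combination of the seven $c_\Pi$ with all
coefficients odd.
\item Let $e_1,e_2,g_1,g_2$ be variables, and let $Q^\circ$ be spanned by
\[ \Pi_0=e_1\wedge e_2,\quad \Pi_1=e_1\wedge g_1,\quad \Pi_2=e_2\wedge g_2,\quad
\Pi_3=(e_1+e_2)\wedge(g_1+g_2) \, . \]
Then $\epsilon\,e_1g_2\notin N(Q^\circ)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The only linear relation between the seven tensors $\Pi\otimes\Pi$ is
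that their sum is zero. Any two supports meet, so $d$ is additive on $Q$.
By Lemma~\ref{lem-chern}, $T(Q)$ has order at most $2$, and a non-zero
element has all its coefficients odd.

Over $K(X)$ we can solve $\dot ux^2+\dot vy^2=1$ with $xy\ne0$. The
Steinberg relation gives
$\{\dot u,\dot v,\dot w\}=2\{\dot u,y,\dot w\}+2\{x,\dot v,\dot w\}$.
This is zero because $uw=vw=0$ in $k_2(K(X))$. So the symbol lies in
$N(Q)$. It has order $4$, so it is not in $Q\,k_1(K)$.

(2) The planes in $Q^\circ$ are $\Pi_0$, and $\Pi_j$, $\Pi_0+\Pi_j$ for
$j=1,2,3$. The other non-zero elements have support
$\la e_1,e_2,g_1,g_2\ra$. So by Lemma~\ref{lem-chern}(4), the group
$\mathcal C$ is generated by the $c_\Pi$ for these seven planes, and
$2\mathcal C$ by $d_{\Pi_0},\dots,d_{\Pi_3}$, which have order at most
$2$. The seven tensors $\Pi\otimes\Pi$ are independent, and so are
$\Pi_0,\dots,\Pi_3$. Parts (2) and (3) of Lemma~\ref{lem-chern} give
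$T(Q^\circ)=0$. Thus $N(Q^\circ)=Q^\circ k_1(K)$. This does not contain
$\epsilon\,e_1g_2$, because $e_1\wedge g_2\notin Q^\circ$.
\end{proof}

\subsection{The configuration}

Let $e_1,e_2,e_3$ be variables, with span $A$. A \emph{point} is a
non-zero element of $A$, and a \emph{line} is a subspace of dimension
$2$. Let $\phi_P$ be the linear form on $A$ with kernel the line $P$. We
single out two lines,
\[ P_0=\la e_1,e_2\ra \, , \qquad P_1=\la e_1+e_2,\,e_2+e_3\ra \, . \]
The other variables of $K$ are the following:
\begin{itemize}
\item $g_1$ and $g_2$;
\item $b_P$ and $c_P$, for each line $P\ne P_0$;
\item $b_a$, for each point $a$;
\item $c_{a,P}$, for each line $P$ and each point $a\in P$.
\end{itemize}
Put $c_a=\sum_{P\ni a}c_{a,P}$. To each pair $a\in P$ we attach two
vectors $(p,q)$. If $P\ne P_0$ they are $(b_P,c_P)$. If $P=P_0$ they are
\[ (e_2,g_1),\quad (e_1,g_2),\quad (e_1,g_1+g_2)
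\qquad\text{for}\qquad a=e_1,\ e_2,\ e_1+e_2 \, . \]
Let $Q_0$ be spanned by the following planes, for all pairs $a\in P$:
\begin{equation}\label{eq-planes}
a\wedge p,\quad a\wedge q,\quad a\wedge b_a,\quad a\wedge c_{a,P},\quad
p\wedge(q+c_{a,P}),\quad (p+b_a)\wedge c_{a,P} \, .
\end{equation}
Note that $Q_0\supset Q^\circ$. Finally let $Q$ be spanned by $Q_0$ and
the seven planes $S_a=b_a\wedge c_a$, and put
\[ x=(e_1+e_2+e_3)\,b_{P_1}c_{P_1}\in k_3(K) \, . \]

\begin{prop}\label{prop-killed}
Let $F$ be a field containing $i$ and the variables, over which $Q$
splits. Then $\zeta_\G(xt)=0$ for every $t\in k_1(F)$.
\end{prop}

\begin{proof}
Choose lifts $\tilde e_j$. For each point $a$, let $\tilde a$ be the
product of the $\tilde e_j$ over those $e_j$ which occur in $a$. By
\eqref{eq-planes} and Lemma~\ref{lem-H}(1),
\[ H(\tilde a;p,q)=H(\tilde a;p,c_{a,P})=H(\tilde a;b_a,c_{a,P}) \, . \]
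The sum of these over the lines through $a$ is $H(\tilde a;b_a,c_a)=0$.
So the sum over all pairs $a\in P$ is zero.

Now sum along each line. The line $P_0$ contributes $0$, by
Lemma~\ref{lem-H}(3). For $P\ne P_0$, we have
$\prod_{a\in P}\tilde a=\chi_{n_P}$, where $n_P$ is the sum of those
$e_j$ which occur in some point of $P$. By parts (1) and (2) of
Lemma~\ref{lem-H}, this line contributes $[n_P][b_P][c_P]$. One checks
that $n_P\in P$ for every line other than $P_1$, and in that case the
contribution is zero. As $n_{P_1}=e_1+e_2+e_3$, we conclude that
$[e_1+e_2+e_3][b_{P_1}][c_{P_1}]=0$ in $\bar R$.
\end{proof}

\begin{prop}\label{prop-survives}
The symbol $x$ is not zero over $K(X_Q)$.
\end{prop}

These two Propositions imply Theorem~\ref{thm-W}(3). Indeed $xt$ is not
zero over $K(X_Q)(t)$, for an indeterminate $t$. Let $F$ be the subfield
generated over the original field $k$ by $i$, the variables, $t$, and the
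coordinates of a point on the conic of each plane listed above. Then $xt$
is a non-zero symbol in $k_4(F)$, and $\zeta_\G(xt)=0$.

We prove Proposition~\ref{prop-survives} by finding generators of $N(Q)$,
and then a homomorphism which kills them and does not kill $x$. Both
steps use seven substitutions.

\subsection{Seven substitutions}

For each line $P$ we define a field $L_P$, a substitution $\sigma_P$ with
values in $L_P$, a class $y_P\in k_2(L_P)$, and a homomorphism
$\lambda_P\colon\HH(L_P)\to\q/\z$. The variables that are not mentioned
are sent to $1$.

Let $P\ne P_0$. Put $k_P=k$ if $\phi_P(e_3)=1$, and $k_P=k(\sqrt2)$
otherwise. Let $L_P=k_P(\!(b)\!)(\!(c)\!)$ and $y_P=\ell(b)\ell(c)$. For
$a\in P$, send $b_P$ and $b_a$ to $b$, and send $c_P$ and $c_{a,P}$ to
$c$. Send $e_j$ to an element of $k_P^\times$ which is a square exactly
when $\phi_P(e_j)=0$; we shall adjust this choice later. Let $\lambda_P$
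be an isomorphism $\HH(L_P)\cong H^1(k_P,\q_2/\z_2)\cong\q_2/\z_2$.

For $P_0$, let $L_{P_0}=K(X_{Q^\circ})$ and $y_{P_0}=e_1g_2=e_2g_1$. Send
each of $e_1,e_2,g_1,g_2$ to itself, and $e_3$ to $2$. For $a\in P_0$,
send $b_a$ to $\dot p$ and $c_{a,P_0}$ to $\dot q$. By
Lemma~\ref{lem-small}(2) we can choose $\lambda_{P_0}$ with
$\lambda_{P_0}(\epsilon\,y_{P_0})=\frac12$.

Inspection of \eqref{eq-planes} shows that every $\sigma_P$ kills $Q_0$.
Also $\sigma_P(b_a\wedge c_{a,P})=y_P$, while $\sigma_P$ kills
$b_a\wedge c_{a,P'}$ for $P'\ne P$. Let $\pi\colon k_1(K)\to A$ be the
projection which sends $\epsilon$ to $e_3$ and kills the variables
outside $A$. Since $y_P$ is annihilated by $\ell(b),\ell(c)$, or by
$e_1,e_2,g_1,g_2$ when $P=P_0$, we have
\begin{equation}\label{eq-lambda}
\lambda_P\big(y_P\,\sigma_P(z)\big)=\tfrac12\,\phi_P(\pi z)
\qquad\text{for } z\in k_1(K) \, .
\end{equation}

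For $\beta\in Q$, let $s(\beta)$ be the set of lines $P$ such that
$\sigma_P(\beta)=y_P$; for the other lines $\sigma_P(\beta)=0$. We regard
$s$ as a linear map $Q\to\ft^7$. The set $s(S_a)$ consists of the three
lines through $a$, and therefore
\begin{equation}\label{eq-code}
\sum_{P\in s(\beta)}\phi_P=0 \qquad\text{for all } \beta\in Q \, .
\end{equation}
In particular, if $s(\beta)$ is not empty, it has at least three elements.

The kernel of $s$ is $Q_0$. To see this, let $\Sigma$ be a set of points
with $s(\sum_{a\in\Sigma}S_a)=0$. Each line meets $\Sigma$ in $0$ or $2$
points, so that
\begin{equation}\label{eq-pairs}
\sum_{a\in\Sigma}S_a=\sum_{P\cap\Sigma=\{a,a'\}}
\big(b_a\wedge c_{a,P}+b_{a'}\wedge c_{a',P}\big) \, .
\end{equation}
Each term on the right lies in $Q_0$. Indeed
$b_a\wedge c_{a,P}\equiv p\wedge q$ modulo $Q_0$, and the three planes
$p\wedge q$ attached to $P_0$ are congruent modulo $Q^\circ$.

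\subsection{Generators for the kernel}

Let $Q_1\subset Q$ be spanned by the $S_a$ and by all the elements
$b_a\wedge c_{a,P}+b_{a'}\wedge c_{a',P}$, for $a,a'\in P$. Put
$V_a=\la a,b_a,c_a\ra$, so that $\Lambda^2V_a\subset Q$. The four planes
in $S_a+a\wedge V_a$ will be called the \emph{special planes at $a$}.

\begin{lem}\label{lem-rank}
Let $\beta\in Q\smallsetminus Q_0$ have rank at most $4$. Then there is a
point $a$, lying on at least two lines of $s(\beta)$, such that the
support of $\beta$ contains $b_a$ or $b_a+a$. If $\beta$ is a plane, it
is special.
\end{lem}

\begin{proof}
Let $B$ be the span of the $b_a$ and the $b_P$, and let $U=A\oplus B$.
Write $\beta=\beta'+\sum_\kappa u_\kappa\wedge\kappa$, where
$\beta'\in\Lambda^2U$, $u_\kappa\in U$, and $\kappa$ runs over the
variables outside $U$. From the generators of $Q$ we see that
$\beta'\in Q_0$. The span $U_\beta$ of the $u_\kappa$ is contained in the
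support of $\beta$. Since $\beta$ has no term $\kappa\wedge\kappa'$, the
dimension of $U_\beta$ is at most half the rank.

Let $P\ne P_0$. By \eqref{eq-planes} we have $u_{c_P}\in P+\la b_P\ra$
and $u_{c_{a,P}}\in\la a,b_P,b_a\ra$. The line $P$ is in $s(\beta)$
exactly when the $B$-coordinates of these four vectors have odd total. In
that case $U_\beta$ contains a vector $u_P$ which lies in $b_P+A$, or in
$b_a+\la a\ra$ for some $a\in P$. If $P_0\in s(\beta)$, then one of
$u_{g_1}$, $u_{g_2}$, $u_{c_{a,P_0}}$ is not zero. So $U_\beta$ contains
a vector $u_{P_0}\ne0$ whose $B$-component is $0$, or $b_a$ with
$a\in P_0$.

Suppose that $u_P$ and $u_{P'}$ have the same $B$-component, for two
distinct lines $P,P'\ne P_0$ of $s(\beta)$. This component is $b_a$,
where $a$ is their common point, and $a$ has the required property.
Otherwise, the $B$-components of these vectors $u_P$ are distinct basis
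vectors. As $\dim U_\beta\le2$ and $|s(\beta)|\ge3$, there are exactly
two of them, $P_0$ is in $s(\beta)$, and $U_\beta$ maps injectively to
$B$. The $B$-component of $u_{P_0}$ is then some $b_a$, and it is shared
with one of the $u_P$. This point $a$ has the required property.

If $\beta$ is a plane, then $U_\beta$ is spanned by some
$u\in b_a+\la a\ra$. So $\beta=u\wedge(w+u')$, where $u'\in U$ and $w$ is
a sum of variables outside $U$. Only the $c_{a,P}$ can occur in $w$, and
$s(\beta)$ consists of the corresponding lines. By \eqref{eq-code},
$w=c_a$. Moreover $u\wedge u'$ lies in $Q_0\cap\Lambda^2U$. This space is
spanned by $e_1\wedge e_2$, the planes $a'\wedge b_{a'}$ for all points
$a'$, and the subspaces $P\wedge b_P$. Hence $u'\in\la a,b_a\ra$, and
$\beta$ is special.
\end{proof}

\begin{lem}\label{lem-generators}
The group $N(Q)$ is generated by $Q\,k_1(K)$, $N(Q_0)$, $N(Q_1)$ and the
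seven symbols $\{\dot a,b_a,\dot c_a\}$.
\end{lem}

\begin{proof}
By Peyre's theorem and Lemma~\ref{lem-small}(1), it suffices to prove
that $T(Q)$ is generated by the images of $T(Q_0)$, $T(Q_1)$ and the
$T(\Lambda^2V_a)$. Let $\mathcal C_0$ be the span of the $c_\beta$ with
$\beta\in Q_0$.

Let $\beta\notin Q_0$ have rank $4$, and take $a$ as in
Lemma~\ref{lem-rank}. There is a special plane $\Pi$ at $a$ whose support
meets that of $\beta$. Then $c_\beta=d_{\beta+\Pi}-d_\Pi$ by
Lemma~\ref{lem-chern}(4), and $s(\beta+\Pi)$ has fewer elements than
$s(\beta)$. By induction, any $\tau\in T(Q)$ can be written
\[ \tau\equiv\sum_{\Pi\text{ special}}n_\Pi c_\Pi \pmod{\mathcal C_0} \, . \]

Let $O_a$ be the set of special planes at $a$ with $n_\Pi$ odd. By
Lemma~\ref{lem-chern}(2), the sum of the $\Pi\otimes\Pi$ over all the
$O_a$ lies in $Q_0\otimes Q_0$. Apply $s\otimes s$, and look at the entry
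indexed by two distinct lines through $a$. This shows that $|O_a|$ is
even, so that $\alpha_a=\sum_{\Pi\in O_a}\Pi$ lies in $a\wedge V_a$. Now
apply $s\otimes1$, to get $\sum_as(S_a)\otimes\alpha_a=0$. The subspaces
$a\wedge V_a$ are independent, so each $\alpha_a$ is zero. Thus $O_a$ is
empty or consists of all four special planes.

By Lemma~\ref{lem-small}(1) we can subtract elements of the
$T(\Lambda^2V_a)$ from $\tau$ so as to make all the $n_\Pi$ even. For
$\Pi$ special at $a$, Lemma~\ref{lem-chern}(4) gives
$2c_\Pi\equiv d_{S_a}$ modulo $\mathcal C_0$, and $2d_{S_a}=0$. So
$\tau\equiv\sum_{a\in\Sigma}d_{S_a}$ for some set of points $\Sigma$.
By Lemma~\ref{lem-chern}(3), $\sum_{a\in\Sigma}S_a\in Q_0$, and so
\eqref{eq-pairs} holds. Let $\tau_1$ be the sum of the $d_\beta$ over the
terms $\beta$ on the two sides of \eqref{eq-pairs}. By parts (3) and (1)
of Lemma~\ref{lem-chern}, it comes from $T(Q_1)$. Finally $\tau-\tau_1$
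lies in $T(Q)\cap\mathcal C_0$, so it comes from $T(Q_0)$.
\end{proof}

\subsection{The symbol survives}

\begin{proof}[Proof of Proposition~\ref{prop-survives}]
Put $\lambda=\sum_P\lambda_P\circ\sigma_P\colon\HH(K)\to\q/\z$. Only
$P_1$ contributes to $\lambda(x)$, and $\lambda(x)=\frac12$ by
\eqref{eq-lambda}. We show that $\lambda$ can be made to vanish on the
generators given in Lemma~\ref{lem-generators}.

It vanishes on $Q\,k_1(K)$ by \eqref{eq-lambda} and \eqref{eq-code}. It
vanishes on $N(Q_0)$ because each $\sigma_P$ kills $Q_0$.

Let $\alpha\in N(Q_1)$, with components $\alpha_J\in\HH_J$. The
substitution $v_j\mapsto v_j^{m_j}$ multiplies $\HH_J$ by the product of
the $m_j$ over the variables in $J$. Given $J$, send the variables
outside $J$ to $1$. If $J$ contains no pair $\{b_a,c_{a,P}\}$, this kills
$Q_1$, so $\alpha_J=0$. If it contains such a pair, then $a$ is
determined by $J$. Sending moreover $b_a$ to $b_a^2$ kills $Q_1$, so
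$2\alpha_J=0$. It follows that
\[ \alpha=\sum_{a\in P}b_a\,c_{a,P}\,z_{a,P} \qquad\text{with } z_{a,P}\in k_1(K) \, . \]
Fix $j\in\{1,2,3\}$, and let $b,c$ be new Laurent variables. Consider the
substitution which fixes $e_1,e_2,e_3$, sends every $b_a$ to $b$, sends
$c_{a,P}$ to $c^{\phi_P(e_j)}$, and sends the rest to $1$. It kills $Q_1$,
hence also $\alpha$. Therefore $\sum\phi_P(e_j)\,\pi(z_{a,P})=0$ in $A$.
Taking the $e_j$-coordinate and summing over $j$, we obtain
$\sum\phi_P(\pi z_{a,P})=0$. By \eqref{eq-lambda}, $\lambda(\alpha)=0$.

There remain the seven symbols. Put
$\mu_{a,P}=\lambda_P\sigma_P\{\dot a,b_a,\dot c_a\}$. This is zero if
$a\notin P$. It lies in $\frac12\z/\z$ if $a\in P$, since $\sigma_P$
kills $a\wedge b_a$. We need $\sum_P\mu_{a,P}=0$ for each $a$.

Let us first add up all the $\mu_{a,P}$. For $P\ne P_0$ we have
$\prod_{a\in P}\dot a=\dot n_P^2$, so
$\sum_a\mu_{a,P}=\frac12\phi_P(n_P)$. This is $\frac12$ for $P_1$ and $0$
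for the five other lines. For $P_0$, we compute in $\HH(L_{P_0})$, with
products of variables now taken in $K^\times$:
\[ \{e_1,e_2,g_1\}+\{e_2,e_1,g_2\}+\{e_1e_2,e_1,g_1g_2\}
   =-2\{e_1,e_2,g_2\}+\{-1,e_1,g_1g_2\} \, . \]
The first term on the right is zero, because $e_1\wedge e_2$ splits. The
second is $2\{i,e_1,g_1g_2\}=\epsilon\,y_{P_0}$. So
$\sum_a\mu_{a,P_0}=\frac12$, and the sum of all the $\mu_{a,P}$ is zero.

For $P\ne P_0$, we are free to multiply $\sigma_P(e_j)$ by the square of
a non-square of $k_P$. This adds $\frac12$ to $\mu_{a,P}$ for those
$a\in P$ in which $e_j$ occurs, and does not affect the preceding steps.
The coordinate functions span the dual of $P$, so in this way we can add
$\frac12$ to any two of the three values on $P$. The six lines other than
$P_0$ connect the seven points. Hence we can change the sums
$\sum_P\mu_{a,P}$ at any even number of points. Their total is zero, so
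we can make them all zero.

With these choices $\lambda$ kills $N(Q)$, and $\lambda(x)\ne0$.
\end{proof}

\begin{rmk}
The last computation locates the difference between the two theories. The
sum attached to $P_0$ is zero in the representation ring, by
Lemma~\ref{lem-H}(3). The corresponding sum of symbols mod $4$ is
$\ell(2)\,y_{P_0}$, because $\{a,a\}=\{-1,a\}$ in Milnor $K$-theory. When
$F$ contains $i$, the element $-1$ is a fourth power exactly when $2$ is
a square, in agreement with Theorem~\ref{thm-W}(1).
\end{rmk}

\begin{thebibliography}{OVV07}

\bibitem[Bae13]{baek}
S.~Baek, \emph{Codimension 2 cycles on products of projective homogeneous
surfaces}, arXiv:1307.0669.

\bibitem[Car08]{carlsson}
G.~Carlsson, \emph{Derived representation theory and the algebraic
$K$-theory of fields}, arXiv:0810.4826.

\bibitem[Che18]{chetard}
B.~I.~Chetard, \emph{Graded character rings of finite groups},
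arXiv:1808.10818.

\bibitem[Fr\"o85]{frohlich}
A.~Fr\"ohlich, \emph{Orthogonal representations of Galois groups,
Stiefel--Whitney classes and Hasse--Witt invariants}, J. Reine Angew.
Math. \textbf{360} (1985), 84--123.

\bibitem[GM11]{gm}
P.~Guillot and J.~Min\'a\v{c}, \emph{Milnor $K$-theory and the graded
representation ring}, arXiv:1109.0046.

\bibitem[Kar98]{karpenko}
N.~A.~Karpenko, \emph{Codimension 2 cycles on Severi--Brauer varieties},
$K$-Theory \textbf{13} (1998), 305--330.

\bibitem[Lam05]{lam}
T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Graduate
Studies in Mathematics, vol.~67, Amer. Math. Soc., 2005.

\bibitem[MS82]{ms}
A.~S.~Merkurjev and A.~A.~Suslin, \emph{$K$-cohomology of Severi--Brauer
varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser.
Mat. \textbf{46} (1982), 1011--1046.

\bibitem[MS96]{minacspira}
J.~Min\'a\v{c} and M.~Spira, \emph{Witt rings and Galois groups}, Ann. of
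Math. (2) \textbf{144} (1996), 35--60.

\bibitem[OVV07]{ovv}
D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for
$K^M_*/2$ with applications to quadratic forms}, Ann. of Math. (2)
\textbf{165} (2007), 1--13.

\bibitem[Pey95]{peyre}
E.~Peyre, \emph{Products of Severi--Brauer varieties and Galois
cohomology}, Proc. Sympos. Pure Math., vol.~58, Part~2, Amer. Math. Soc.,
1995, pp.~369--401.

\bibitem[Sch85]{scharlau}
W.~Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren der
Mathematischen Wissenschaften, vol.~270, Springer, 1985.

\bibitem[Seg68]{segal}
G.~Segal, \emph{The representation ring of a compact Lie group}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 113--128.

\bibitem[Ser71]{serrereal}
J.-P.~Serre, \emph{Conducteurs d'Artin des caract\`eres r\'eels}, Invent.
Math. \textbf{14} (1971), 173--183.

\bibitem[Ser84]{serretrace}
J.-P.~Serre, \emph{L'invariant de Witt de la forme $\mathrm{Tr}(x^2)$},
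Comment. Math. Helv. \textbf{59} (1984), 651--676.

\bibitem[Ser97]{serregal}
J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem[Tho62]{thomas}
E.~Thomas, \emph{On the cohomology groups of the classifying space for
the stable spinor group}, Bol. Soc. Mat. Mexicana (2) \textbf{7} (1962),
57--69.

\bibitem[Voe03]{voe}
V.~Voevodsky, \emph{Motivic cohomology with $\z/2$-coefficients}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003), 59--104.

\bibitem[Zib14]{zib}
M.~Zibrowius, \emph{The $\gamma$-filtration on the Witt ring of a
scheme}, arXiv:1411.3198.

\end{thebibliography}

\end{document}
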